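\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of scattering for 1D cubic NLS]{A short proof of scattering for the 1D cubic NLS\\ of singular vortex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of the self-similar vortex filaments is governed by a 1D cubic Schr\"odinger equation with coefficient $1/t$, considered near a constant solution $a>0$. Banica and Vega proved asymptotic completeness for this equation. We give a short self-contained proof of their theorem, for all $a>0$ and both signs of the nonlinearity, in which the small power losses become logarithmic. It rests on the elementary fact that the integrals of $e^{iht}t^{-1+i\mu}$ over intervals are bounded independently of $h$ when $\mu\neq0$. This bound provides a normal form for the linearized equation, and it also controls the low frequencies of the asymptotic state.
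\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the scattering theorem of Banica and Vega \cite{BV2}, on which rests the stability theory for the self-similar solutions of the binormal flow
\begin{equation}\label{binormal}
\chi_t=\chi_x\land\chi_{xx}.
\end{equation}
Equation \eqref{binormal} is the model of Da Rios for the motion of a vortex filament. Its self-similar solutions have curvature $a/\sqrt t$ and torsion $x/2t$, with $a>0$, and they form a corner at $t=0$ \cite{GRV}. After a normalization, Hasimoto's transform \cite{Ha} sends them to the solutions $at^{-1/2}e^{ix^2/4t}$ of
$$i\psi_t+\psi_{xx}\pm\left(|\psi|^2-\frac{a^2}{t}\right)\psi=0.$$
The plus sign corresponds to \eqref{binormal}, and the minus sign to its hyperbolic analogue. Writing $\psi(t,x)=t^{-1/2}e^{ix^2/4t}\,\overline v(1/t,x/t)$ moves the singular time to infinity and gives
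$$iv_t+v_{xx}\pm\frac1t\left(|v|^2-a^2\right)v=0.$$
The self-similar solution is now the constant $v=a$. We set
$$\beta=\pm a^2,\qquad v=a+t^{i\beta}u,$$
and arrive at the equation to be studied for $t\geq1$,
\begin{equation}\label{nonlin}
iu_t+u_{xx}+\frac{\beta}{t^{1+2i\beta}}\,\overline u+\frac{F(u)}{t}=0,
\end{equation}
where\footnote{The displayed definition of $F$ in the arXiv version of \cite{BV2} carries an extra factor $1/t$. The derivation and the proofs there use the $F$ written here. All our references to \cite{BV2} follow the arXiv numbering.}
\begin{equation}\label{F}
F(u)=Q(u)\pm|u|^2u,\qquad Q(u)=\pm a\left(t^{i\beta}u^2+2t^{-i\beta}|u|^2\right).
\end{equation}

Modified wave operators for this problem were obtained in \cite{BV1} for small $a$, and asymptotic completeness in \cite{BV2} for all $a$. These results were then used in \cite{BV3,BV4} to describe the corner of the perturbed filaments and to continue the flow through it. Under stronger hypotheses, Gu\'erin \cite{Gu} has shortened the construction of the flow from a curve with a corner, which relies on the wave operators rather than on completeness. A recent account of the subject is \cite{DMV}.\\

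We work in the spaces of \cite{BV2}. Let $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. For a fixed $0\leq\gamma<\frac14$ they are defined by the norms
$$\|f\|_{X^\gamma}=\|f\|_{L^2}+\||\xi|^{2\gamma}\hat f\|_{L^\infty(|\xi|\leq1)},$$
$$\|u\|_{Z^\gamma}=\sup_{t\geq1}\left(\|u(t)\|_{L^2}+t^{-a^2}\||\xi|^{2\gamma}\hat u(t)\|_{L^\infty(|\xi|\leq1)}\right)+\|u\|_{L^4((1,\infty),L^\infty)}.$$
Solutions are functions in $\mathcal C([1,\infty),L^2)$ that satisfy Duhamel's formula. Pointwise bounds in $\xi$ are meant almost everywhere. We write $A\ls B$ if $A\leq CB$ with $C$ depending only on $a$ and $\gamma$, and we put
$$L(t)=1+\log t.$$

\begin{theorem}\label{main}
Let $a>0$ and $0\leq\gamma<\frac14$. There is $\eps_0=\eps_0(a,\gamma)>0$ such that, if $\eps=\|u_1\|_{X^\gamma}\leq\eps_0$, then \eqref{nonlin} has a unique solution $u\in Z^\gamma$ with $u(1)=u_1$, and $\|u\|_{Z^\gamma}\ls\eps$. Moreover, there is $f_+\in L^2$ such that
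\begin{equation}\label{rate}
\|u(t)-e^{i(t-1)\partial_x^2}f_+\|_{L^2}\ls\eps\,\frac{L(t)^2}{t^{\frac14-\gamma}},\qquad t\geq1,
\end{equation}
\begin{equation}\label{state}
|\xi|^{2\gamma}|\hat f_+(\xi)|\ls\eps\,L(\xi^{-2})^2,\qquad 0<|\xi|\leq1.
\end{equation}
\end{theorem}

Since $L(t)^2\leq C(\delta)t^\delta$ for every $\delta>0$, this contains Theorem 1.1 of \cite{BV2}, where the rate is $t^{-\frac14+\gamma+\delta}$ and the bound is on $|\xi|^{2(\gamma+\delta)}|\hat f_+(\xi)|$. The only non-elementary result we use is the Strichartz inequality (see \cite[Theorem 2.3.3]{Ca})
\begin{equation}\label{Str}
\|e^{it\partial_x^2}f\|_{L^4(\R,L^\infty(\R))}\leq C\|f\|_{L^2(\R)}.
\end{equation}

Let us describe what is borrowed and what is different. From \cite{BV2} we take the $2\times2$ system for the Fourier modes and its splitting at $t\xi^2=4a^2$, the non-resonance of the term in $\overline u$, the idea of measuring $F(u)$ in both $L^1$ and $L^2$, and the replacement of $u$ by a free wave in the quadratic terms. That the growth $t^{a^2}$ in $Z^\gamma$ can be lowered to any positive power is also known, see \cite[Lemma 6.1]{BV3}. The argument becomes shorter at three places.

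First, the modes are bounded by two applications of Gronwall's lemma, and the system is not diagonalized.

Second, the term in $\overline u$ is removed by a single change of unknown, valid at all frequencies and in the presence of a source. This is a normal form in the spirit of Shatah \cite{Sh}, or of the transformation of Harris and Lutz \cite{HL} for ordinary differential equations. After it, both scattering and the $L^4L^\infty$ bound follow from the free theory. This replaces the frequency decompositions and the $TT^*$ argument of \cite[\S2.3--2.4]{BV2}, and the superposition of linear asymptotic states in \cite[\S3.2]{BV2}.

Third, we use the factors $t^{\pm i\beta}$ in \eqref{F}. In \cite[\S3.3]{BV2} the time integrals produced by $Q$ are estimated with a logarithmic singularity at the resonant frequencies. This leads to a nonlinear inequality for $\hat f_+$, which is solved by means of a maximal function. But there is no such singularity, because $\int t^{-1\pm i\beta}dt$ stays bounded, and so the Cauchy--Schwarz inequality suffices. The cancellation itself is classical in the theory of singular integrals, see Muckenhoupt \cite{Mu}.\\

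Section \ref{s:linear} treats the linear equation with a source term. Theorem \ref{main} is deduced from it in Section \ref{s:nonlinear}.

\section{Scattering for the linear equation with a source}\label{s:linear}

Throughout this section $u$ is the solution of
\begin{equation}\label{lin}
iu_t+u_{xx}+\frac{\beta}{t^{1+2i\beta}}\,\overline u+G=0,\qquad u(1)=u_1.
\end{equation}
We measure the source by
$$\|G\|_N=\sup_{T\geq1}\int_T^{2T}n(t)\,dt,\qquad n(t)=\|G(t)\|_{L^1}+t^{\frac14}\|G(t)\|_{L^2},$$
and we assume that
$$R=\|u_1\|_{X^\gamma}+\|G\|_N<\infty.$$
Summing over dyadic intervals, and using $L(Ts)\leq L(T)L(s)$ for the last inequality, we have for $T\geq1$ and $\theta>0$
\begin{equation}\label{sums}
\int_1^Tn\,dt\ls RL(T),\qquad\int_T^\infty\frac{n}{t^{\theta}}\,dt\leq\frac{C(\theta)R}{T^{\theta}},\qquad\int_T^\infty\frac{L(t)^2}{t^{1+\theta}}\,dt\leq\frac{C(\theta)L(T)^2}{T^{\theta}}.
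\end{equation}

The term in $\overline u$ is bounded on $L^2$, so Picard iteration gives a unique solution $u\in\mathcal C([1,\infty),L^2)$ of \eqref{lin}. It depends $\R$-linearly on $(u_1,G)$. Write $f^*(\xi)=\overline{f(-\xi)}$, so that $\hat u^*$ is the Fourier transform of $\overline u$. By Duhamel's formula and Fubini's theorem, for almost every $\xi$ the vector $U=(\hat u,\hat u^*)$ is locally absolutely continuous in $t$ and solves
\begin{equation}\label{system}
U_t=\begin{pmatrix}-i\xi^2&i\beta t^{-1-2i\beta}\\-i\beta t^{-1+2i\beta}&i\xi^2\end{pmatrix}U+\begin{pmatrix}i\hat G\\-i\hat G^*\end{pmatrix}.
\end{equation}

\subsection{Two a-priori controls}

\begin{lemma}\label{modes}
Let $\xi\neq0$, and let $V(t)\in\mathbb C^2$ solve \eqref{system} with $G=0$. Then for $1\leq\tau\leq t$,
$$|V(t)|\ls\Lambda(t,\tau,\xi)\,|V(\tau)|,\qquad\Lambda(t,\tau,\xi)=1+\log^+\min\left\{\frac t\tau,\frac1{\tau\xi^2}\right\}.$$
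\end{lemma}

\begin{proof}
Let $y=t^{i\beta}V_1+t^{-i\beta}V_2$ and $z=-i(t^{i\beta}V_1-t^{-i\beta}V_2)$. Then $|y|^2+|z|^2=2|V|^2$, and in the variable $s=t\xi^2$ the system reads
$$y'=z,\qquad z'=\left(\frac{2\beta}s-1\right)y.$$

Suppose that $4a^2\leq s_0\leq s$. In this range $1-2\beta/s\in[\frac12,\frac32]$. The energy $E=|z|^2+(1-2\beta/s)|y|^2$ is therefore comparable to $|V|^2$, and
$$E'=\frac{2\beta}{s^2}|y|^2\leq\frac{4a^2}{s^2}E.$$
Hence $E(s)\leq eE(s_0)$.

Suppose that $0<s_0\leq s\leq4a^2$, and let $M(s)=\max_{[s_0,s]}|z|$. The first equation gives $|y(s)|\leq|y(s_0)|+sM(s)$. Since $|2\beta/s-1|\leq6a^2/s$, the second one gives
$$M(s)\leq|z(s_0)|+6a^2|y(s_0)|\log\frac s{s_0}+6a^2\int_{s_0}^sM.$$
By Gronwall's lemma, $|y(s)|+|z(s)|\ls(1+\log(s/s_0))(|y(s_0)|+|z(s_0)|)$.

Combining the two ranges, between $s_0=\tau\xi^2$ and $s=t\xi^2$ the size of $V$ is multiplied by at most a constant times $1+\log^+(\min\{s,4a^2\}/s_0)\ls\Lambda$.
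\end{proof}

\begin{lemma}\label{osc}
Let $\mu\in\R\setminus\{0\}$. For all $h\in\R$ and $1\leq t_1\leq t_2<\infty$,
$$\left|\int_{t_1}^{t_2}e^{iht}\,t^{i\mu}\,\frac{dt}t\right|\leq\frac{C(\mu)}{1+|h|t_1}.$$
\end{lemma}

\begin{proof}
If $|h|t_1\geq1$, an integration by parts gives the bound $(3+|\mu|)/(|h|t_1)$. If $|h|t_2\leq1$, we use $|e^{iht}-1|\leq|h|t$ to get the bound
$$\left|\int_{t_1}^{t_2}t^{i\mu}\,\frac{dt}t\right|+|h|t_2\leq\frac2{|\mu|}+1.$$
In the remaining case we cut the integral at $t=1/|h|$ and add the two bounds.
\end{proof}

\subsection{Global bounds}

\begin{prop}\label{global}
For all $t\geq1$,
\begin{equation}\label{bounds}
\|u(t)\|_{L^2}\ls R,\qquad\||\xi|^{2\gamma}\hat u(t)\|_{L^\infty(|\xi|\leq1)}\ls RL(t)^2,
\end{equation}
and
\begin{equation}\label{weighted}
\left\|\frac{\hat u(t,\xi)}{1+t\xi^2}\right\|_{L^r}\ls RL(t)^2\,t^{\gamma-\frac1{2r}},\qquad r=1,2.
\end{equation}
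\end{prop}

\begin{proof}
Variation of constants in \eqref{system} and Lemma \ref{modes} give
$$|U(t,\xi)|\ls\Lambda(t,1,\xi)|U(1,\xi)|+\int_1^t\Lambda(t,\tau,\xi)\left(|\hat G(\tau,\xi)|+|\hat G(\tau,-\xi)|\right)d\tau.$$
The second bound in \eqref{bounds} follows from $\Lambda\leq L(t)$, $|\hat G|\leq n$ and \eqref{sums}. For the first one we use instead $\Lambda\leq1+\log^+(1/\tau\xi^2)$. This logarithm has norm $C\tau^{-1/4}$ in $L^2_\xi$, and $|\xi|^{-2\gamma}\log|\xi|\in L^2(-1,1)$ because $\gamma<\frac14$. Thus
$$\|u(t)\|_{L^2}\ls\|u_1\|_{X^\gamma}+\int_1^\infty\left(\|G(\tau)\|_{L^2}+\tau^{-\frac14}\|G(\tau)\|_{L^1}\right)d\tau\ls R.$$

Now \eqref{weighted} follows from \eqref{bounds}. The region $|\xi|>1$ contributes at most $t^{-1}\|\xi^{-2}\hat u(t)\|_{L^r(|\xi|>1)}\ls R/t$. In the region $|\xi|\leq1$ we use that, by scaling,
$$\left\|\frac{|\xi|^{-2\gamma}}{1+t\xi^2}\right\|_{L^r(\R)}=C(\gamma,r)\,t^{\gamma-\frac1{2r}},$$
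with a finite constant since $2\gamma r<1$.
\end{proof}

\subsection{Asymptotic completeness}

\begin{prop}\label{scatt}
We have $\|u\|_{L^4((1,\infty),L^\infty)}\ls R$, and there is $f_+$ with $\|f_+\|_{L^2}\ls R$ such that
\begin{equation}\label{ratelin}
\|u(t)-e^{i(t-1)\partial_x^2}f_+\|_{L^2}\ls RL(t)^2\,t^{\gamma-\frac14},\qquad t\geq1.
\end{equation}
Moreover, for $0<|\xi|\leq1$,
\begin{equation}\label{statelin}
|\hat f_+(\xi)|\ls R\,|\xi|^{-2\gamma}L(\xi^{-2})^2+\sup_{1\leq t_1\leq t_2<\infty}\left|\int_{t_1}^{t_2}e^{it\xi^2}\hat G(t,\xi)\,dt\right|.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{system}, the profile $p=e^{it\xi^2}\hat u$ satisfies
$$p_t=kp^*+g,\qquad p^*_t=\overline kp+g^*,\qquad\text{with}\quad k=\frac{i\beta\,e^{2it\xi^2}}{t^{1+2i\beta}},\quad g=ie^{it\xi^2}\hat G.$$
By Lemma \ref{osc}, for $\xi\neq0$ the following improper integral converges and is bounded as indicated:
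$$m(t,\xi)=\int_t^\infty k(\tau,\xi)\,d\tau,\qquad|m(t,\xi)|\ls\frac1{1+t\xi^2}.$$
We take as new unknown $q=p+mp^*$. Since $m_t=-k$, the term $kp^*$ cancels:
\begin{equation}\label{normal}
q_t=g+m\left(\overline kp+g^*\right).
\end{equation}
From \eqref{weighted} and $|k|=a^2/t$ we get
\begin{equation}\label{pq}
\|q(t)-p(t)\|_{L^r}\ls RL(t)^2\,t^{\gamma-\frac1{2r}},\qquad r=1,2,
\end{equation}
and $\|q_t\|_{L^2}\ls\|G(t)\|_{L^2}+RL(t)^2t^{\gamma-\frac54}$. By \eqref{sums} the last bound integrates to
\begin{equation}\label{tail}
\int_T^\infty\|q_t\|_{L^2}\,dt\ls RL(T)^2\,T^{\gamma-\frac14},\qquad T\geq1.
\end{equation}
Also $\|q(1)\|_{L^2}\ls R$. Therefore $q(t)$ converges, in $L^2$ and almost everywhere, to $\varphi=q(1)+\int_1^\infty q_t\,dt$, and $\|\varphi\|_{L^2}\ls R$. We define $\hat f_+=e^{-i\xi^2}\varphi$. The left-hand side of \eqref{ratelin} is a constant times $\|p(t)-\varphi\|_{L^2}$, so \eqref{ratelin} follows from \eqref{pq} and \eqref{tail}.

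For the $L^4L^\infty$ bound we write
$$\hat u(t)=e^{-it\xi^2}q(1)+\int_1^te^{-it\xi^2}q_t(\tau)\,d\tau+e^{-it\xi^2}\left(p(t)-q(t)\right).$$
By \eqref{Str}, Minkowski's inequality and \eqref{tail}, the first two terms are Fourier transforms of functions of size $\ls R$ in $L^4L^\infty$. By \eqref{pq} with $r=1$, the third is the Fourier transform of a function bounded by $CRL(t)^2t^{\gamma-\frac12}$. This is in $L^4(1,\infty)$, since $\gamma<\frac14$.

Finally, let $0<|\xi|\leq1$ and integrate \eqref{normal} from $T=\xi^{-2}$ to infinity. The term $g$ is responsible for the supremum in \eqref{statelin}. For the other terms we use \eqref{bounds}, $|m|\ls T/t$ and \eqref{sums}:
\begin{align*}
|q(T,\xi)|+\int_T^\infty|m|\,|\overline kp+g^*|\,dt
&\ls R|\xi|^{-2\gamma}L(T)^2+\int_T^\infty\frac Tt\left(R|\xi|^{-2\gamma}\frac{L(t)^2}t+n(t)\right)dt\\
&\ls R|\xi|^{-2\gamma}L(T)^2.\qedhere
\end{align*}
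\end{proof}

\section{Scattering for the nonlinear equation}\label{s:nonlinear}

We now prove Theorem \ref{main}. We shall use the Banach space
$$S=(\mathcal C\cap L^\infty)([1,\infty),L^2)\cap L^4((1,\infty),L^\infty).$$

\subsection{Global existence and asymptotic completeness}

\begin{lemma}\label{source}
If $\|u\|_S,\|v\|_S\leq\rho\leq1$, then $\|t^{-1}(F(u)-F(v))\|_N\ls\rho\,\|u-v\|_S$.
\end{lemma}

\begin{proof}
Let $W=|u|+|v|$ and $\omega(t)=\|W(t)\|_{L^\infty}$. From $|F(u)-F(v)|\ls W(1+W)|u-v|$ we obtain, at each time,
\begin{equation}\label{diff}
\begin{aligned}
\|F(u)-F(v)\|_{L^1}&\ls\|W\|_{L^2}(1+\omega)\|u-v\|_{L^2},\\
\|F(u)-F(v)\|_{L^2}&\ls(\omega+\omega^2)\|u-v\|_{L^2}.
\end{aligned}
\end{equation}
Now $\|W\|_{L^2}\leq2\rho$, and H\"older's inequality gives $\int_T^{2T}\omega^j\,\frac{dt}t\leq(2\rho)^jT^{-j/4}$ for $j=1,2$. The lemma follows.
\end{proof}

For $v\in S$, let $\Phi(v)$ be the solution of \eqref{lin} with datum $u_1$ and source $G=F(v)/t$. By Propositions \ref{global} and \ref{scatt} and Lemma \ref{source}, there is $C_1=C_1(a,\gamma)$ such that, on the closed ball of radius $\rho\leq1$ in $S$,
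$$\|\Phi(v)\|_S\leq C_1(\eps+\rho^2),\qquad\|\Phi(v)-\Phi(\tilde v)\|_S\leq C_1\rho\,\|v-\tilde v\|_S.$$
We take $\rho=2C_1\eps$, and $\eps_0$ so small that $\rho\leq1$ and $C_1\rho\leq\frac12$. Then $\Phi$ is a contraction of this ball, and its fixed point $u$ solves \eqref{nonlin}.

The function $u$ solves \eqref{lin} with $G=F(u)/t$ and $R\ls\eps$. Since $L(t)^2\ls t^{a^2}$, Propositions \ref{global} and \ref{scatt} give $\|u\|_{Z^\gamma}\ls\eps$. They also give a state $f_+$ with $\|f_+\|_{L^2}\ls\eps$ for which \eqref{rate} holds.

Let $v\in Z^\gamma$ be any other solution with the same datum, not necessarily small. Duhamel's formula and the second inequality in \eqref{diff} yield
$$\|u(t)-v(t)\|_{L^2}\ls\int_1^t\left(1+\omega(\tau)^2\right)\|u(\tau)-v(\tau)\|_{L^2}\,d\tau.$$
As $\omega\in L^4(1,\infty)$, Gronwall's lemma shows that $u=v$.

\subsection{Regularity of the asymptotic state}

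Only \eqref{state} is left. In view of \eqref{statelin}, it is a consequence of the following bound.

\begin{prop}\label{quad}
For all $\xi\in\R$ and $1\leq t_1\leq t_2<\infty$,
$$\left|\int_{t_1}^{t_2}e^{it\xi^2}\,\widehat{F(u)}(t,\xi)\,\frac{dt}t\right|\ls\eps^2.$$
\end{prop}

\begin{proof}
Let $w(t)=e^{i(t-1)\partial_x^2}f_+$. By \eqref{F}, \eqref{rate} and H\"older's inequality,
$$\int_1^\infty\|F(u)-Q(w)\|_{L^1}\frac{dt}t\ls\int_1^\infty\left(\eps\|u-w\|_{L^2}+\eps^2\|u\|_{L^\infty}\right)\frac{dt}t\ls\eps^2.$$
So we may replace $F(u)$ by $Q(w)$. We have $\hat w=e^{-it\xi^2}\varphi$ with $\varphi=e^{i\xi^2}\hat f_+$, and the Fourier transform of $\overline w$ is $e^{it\xi^2}\varphi^*$. By Fubini's theorem,
\begin{align*}
\int_{t_1}^{t_2}e^{it\xi^2}\,\widehat{Q(w)}(t,\xi)\,\frac{dt}t
=&\pm\frac a{2\pi}\int\varphi(\eta)\varphi(\xi-\eta)\left(\int_{t_1}^{t_2}e^{2it\eta(\xi-\eta)}\,t^{i\beta}\,\frac{dt}t\right)d\eta\\
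&\pm\frac a{\pi}\int\varphi(\eta)\varphi^*(\xi-\eta)\left(\int_{t_1}^{t_2}e^{2it\xi(\xi-\eta)}\,t^{-i\beta}\,\frac{dt}t\right)d\eta.
\end{align*}
Since $\beta\neq0$, Lemma \ref{osc} bounds both inner integrals by a constant depending only on $a$. By the Cauchy--Schwarz inequality, the whole expression is $\ls\|\varphi\|_{L^2}^2\ls\eps^2$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The application to filaments in \cite{BV2} uses the version with derivatives, which has the same proof. Let $s\in\mathbb N$ and let $\sum_{j\leq s}\|\partial_x^ju_1\|_{X^\gamma}$ be small. Equation \eqref{lin} commutes with $\partial_x$. By Leibniz's rule, $\partial_x^jF(u)$ is a sum of products of two or three derivatives of $u$ and $\overline u$, of order at most $j$. The proof of Lemma \ref{source} applies to these products with $W=\sum_{j\leq s}(|\partial_x^ju|+|\partial_x^jv|)$. Hence $\Phi$ is a contraction for the norm $\sum_{j\leq s}\|\partial_x^ju\|_S$. Applying Section \ref{s:linear} to each derivative gives $\partial_x^ju\in Z^\gamma$ for $j\leq s$, and \eqref{rate} in $H^s$ with $\eps$ replaced by the above sum of norms of the datum.
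\end{remark}

\end{document}
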